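# The optimal growth condition for the Camassa–Holm equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which initial data on the line give rise to a global conservative solution of the Camassa–Holm equation: those whose local $H^1$ norm is $o(|x|)$. More generally, the two-sided lifespan is comparable to the reciprocal of the linear growth rate of the data. Solutions are unique, with no assumption at infinity beyond local boundedness of the pressure. Data bounded in uniformly local $H^1$ stay bounded uniformly in time. Almost periodic data give global solutions that remain almost periodic in space. For generic smooth limit-periodic data, these solutions are not almost periodic in time in the uniform norm.

## 1. Introduction

### 1.1. The problem

Smooth solutions of the Camassa–Holm (CH) equation [3],
$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},$$
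can break in finite time. The continuation that conserves energy is described by the system
$$u_t+\big(\tfrac12u^2+P\big)_x=0,\qquad \mu_t+(u\mu)_x=(u^3-2Pu)_x,\qquad P=\tfrac14e^{-|x|}*(u^2dx+\mu).\tag{1}$$

A **state** is a pair $(u,\mu)$, where $u\in H^1_{\rm loc}(\mathbb R)$ is real and $\mu$ is a Radon measure with
$$\upsilon:=\mu-(u^2+u_x^2)\,dx\ge0 .$$
The CH equation is the case $\upsilon=0$. Allowing $\upsilon\neq0$ covers concentration of energy at breaking, and also the two-component CH system. States **converge locally** if $u$ converges locally uniformly and $\mu$ converges vaguely. The **local size** of a state is
$$N(x)=\mu\big((x-1,x+1)\big)^{1/2}.$$
We have $|u|\le N$, by the elementary inequality
$$\varphi(x)^2\le\int_{x-1}^{x+1}(\varphi^2+\varphi'^2).\tag{2}$$

**Definition.** A (conservative) **solution** on an interval $I$ is a family of states, continuous in $t\in I$ for local convergence, such that $\int e^{-|x|}d\mu(t)$ is locally bounded in $t$ and (1) holds in distributions.

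The integral condition says only that $P$ is locally bounded. The class of solutions is invariant under translations, under $(t,x)\mapsto(-t,-x)$, and under the scaling $(u,\mu)\mapsto(\lambda u,\lambda^2\mu)(\lambda t)$. We ask which states are initial values of solutions.

### 1.2. Previous results

Global conservative solutions were constructed in the following classes.

* Data in $H^1(\mathbb R)$: Bressan–Constantin [2] and Holden–Raynaud [13]. Periodic data: Holden–Raynaud [14].
* Data approaching constants at $\pm\infty$ in the $H^1$ sense: Grunert–Holden–Raynaud [11, 12].
* Data with $\int_{-\infty}^0e^{-x}d\mu<\infty$ that satisfy a boundedness condition at $+\infty$: Eckhardt–Kostenko [10]. They also obtain bounds uniform in time.

Eckhardt and Kostenko point out that their method cannot allow nonzero asymptotics at both ends, because the required inverse spectral theory is not available. They also suggest that their boundedness condition is close to optimal. Uniqueness for finite-energy CH solutions is due to Bressan–Chen–Zhang [1].

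To my knowledge, global existence was open even for general smooth bounded or quasi-periodic data, and no necessary growth condition had been proved. For the cubic Schrödinger equation, global flows for non-decaying data were constructed only recently [16, 17].

### 1.3. New results

Below, $C$ denotes an absolute constant.

**Theorem 1.** Let $(u_0,\mu_0)$ be any state, and put
$$\gamma=\limsup_{|x|\to\infty}\frac{N_0(x)}{|x|}\in[0,\infty].$$
Let $T_*$ be the supremum of the $T$ for which a solution with this initial value exists on $(-T,T)$, with $T_*=0$ if there is none.

(a) We have
$$\frac1{C\gamma}\le T_*\le\frac C\gamma .$$
In particular, **a solution on $\mathbb R$ exists if and only if $N_0(x)=o(|x|)$**. A solution on some open interval around $0$ exists if and only if $N_0(x)=O(|x|)$.

(b) A solution on an open interval is determined by its value at one time. If $\gamma<\infty$, uniqueness also holds on intervals $[0,T)$.

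(c) If $\upsilon_0=0$, then a solution on an open interval around $0$ has $\upsilon(t)=0$ for a.e. $t$. Thus $u$ is a weak solution of the CH equation itself.

The explicit solution $u=ax/(1+3at)$ illustrates the borderline case.

**Theorem 2.**

(a) Suppose $N_0(x)\le\varepsilon(L+|x|)$ with $\varepsilon>0$ and $L\ge8$. Then $N(t,x)\le C\varepsilon(L+|x|)$ for $|t|\le1/(C\varepsilon)$. If $N_0$ is bounded, then
$$C^{-1}\sup_xN_0(x)\le\sup_xN(t,x)\le C\sup_xN_0(x)\qquad\text{for all }t\in\mathbb R .$$

(b) Suppose initial states converge locally, and their local sizes have a common locally bounded majorant that is $o(|x|)$. Then the solutions converge locally, uniformly for bounded $t$.

(c) If $u_0\in C^\infty$, $u_0=o(|x|)$, $u_0-u_0''\ge0$ and $\upsilon_0=0$, then the solution is global, classical and smooth in $x$.

The last theorem concerns the CH version of Deift's problem [8], which asks whether almost periodic data give global solutions that are almost periodic in time. Write $\|u\|_{\rm ul}=\sup_x\|u\|_{H^1(x-1,x+1)}$. Let $\mathcal L$ be the closure, in the Fréchet space $C_b^\infty(\mathbb R)$, of the smooth functions with an integer period.

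**Theorem 3.** Let $\upsilon_0=0$.

(a) Suppose the translates of $u_0$ are relatively compact for $\|\cdot\|_{\rm ul}$. Then the solution is global and bounded, and $u(t,\cdot)$ is Bohr almost periodic for every $t$. If $u_0(x)=\mathcal U_0(\omega x)$ with $\mathcal U_0\in C^1(\mathbb T^d)$, then $u(t,x)=\mathcal U(t,\omega x)$ with $\mathcal U$ bounded and continuous on $\mathbb R\times\mathbb T^d$.

(b) For $u_0$ in a dense $G_\delta$ subset of $\mathcal L$, the map $t\mapsto u(t,\cdot)\in C_b(\mathbb R)$ is not almost periodic.

For KdV, spatial almost periodicity can be lost [4]. For defocusing NLS, Zhang [18] recently disproved time almost periodicity, even at each fixed $x$. Part (b) concerns the uniform norm only. By Theorem 2(c), it includes classical solutions.

### 1.4. Method and credit

The starting point is the treatment of the step-like modified CH equation by Karpenko, Shepelsky and Teschl [15]. They work in the spectral gap around the origin that is common to both backgrounds. At the origin the spatial Lax equation does not involve the solution, and the solution is recovered from the first-order term in the spectral parameter. A change of space variable makes the time evolution explicit.

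We use this idea when there is no background at all. The CH spectral problem is
$$-f''+\tfrac14f=z\,mf+z^2\upsilon f .\tag{3}$$
We replace the gap by a local property: for small $\pm z$, equation (3) has solutions without zeros near a given point. This property is equivalent to a bound on the local size (Section 4). For their class of data, the global form of this equivalence appears in [10].

The zeros of a Lax eigenfunction move with velocity $u+1/(2z)$ (Section 3). Following them from the initial line gives existence. Following them from a single particle path gives the necessary condition (Section 5). No inverse spectral theory is needed for either estimate.

The Lagrangian variables come from [2, 13]. The selection of characteristics follows [1], and the equation for $u$ along them is obtained by Dafermos's argument [7]. Apart from Theorem 2(c), the only result on CH that we use without proof is the following.

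**Known result** ([9, §4], [10, §5]; see also [12]). *Every compactly supported state is the initial value of a solution on $\mathbb R$.*

## 2. Trajectories

In Sections 2, 3 and 5, $(u,\mu)$ is a solution on an open interval $I$. Then $u$ is continuous, $P$ is locally bounded, and $|P_x|\le P$.

Since $2u^2+u_x^2\ge u^2\pm2uu_x$, the integral of $e^{-|x-s|}(2u^2+u_x^2)(s)$ over either side of $x$ is at least $u(x)^2$. This gives the classical inequality $P\ge u^2/2$.

We use the following chain rule, which follows from Riemann sums. Suppose $K_x$ is continuous and $K(t,x)-K(s,x)=\int_s^tk(\tau,x)\,d\tau$, where $k$ is locally bounded and is continuous in $x$ locally uniformly in $t$. Then along a $C^1$ curve $\Gamma$, the function $K(t,\Gamma(t))$ is locally Lipschitz, with derivative $k+K_x\Gamma'$.

By (1) there is a potential $W$ with $W_x=u$ and $W_t=-(\frac12u^2+P)$. Along every $C^1$ curve,
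$$\frac d{dt}W(t,\Gamma(t))=u\Gamma'-\tfrac12u^2-P\le u\Gamma'-u^2 .\tag{4}$$

Put $\sigma=dx+\mu$ and $G=u+u^3-2Pu$, so that $\sigma_t+(u\sigma)_x=G_x$. Fix $t_*\in I$ and a smooth $\chi$ equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Define a primitive of $\sigma$ by
$$B(t,x)=\int(1_{(-\infty,x)}-\chi)\,d\sigma(t)+\int_{t_*}^t\Big(\int u\chi'\,d\sigma-\int G\chi'\,dx\Big)d\tau .$$
Let $y(t,\beta)$ be the unique $x$ with $B(t,x)\le\beta\le B(t,x+)$, and put
$$U=u(t,y),\qquad H=\beta-y .$$
The functions $y,U,H$ are $1$-Lipschitz in $\beta$, and $y,H$ are nondecreasing. The map $y(t,\cdot)$ pushes $dy$, $dU$, $dH$ forward to $dx$, $u_xdx$, $\mu$. Also $|d(U^2)|\le dH$. Define
$$P^\pm(t,\beta)=\frac14\int_{\pm(\beta'-\beta)>0}e^{-|y(t,\beta')-y(t,\beta)|}\,(U^2dy+dH)(\beta'),\qquad Q=P^+-P^- .$$
Then $P^++P^-=P(t,y)$, and $Q$ lies between the two one-sided derivatives $P_x(t,y\pm)$.

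The equation $\dot\beta=G(t,y(t,\beta))$ has a right side that is locally bounded and locally Lipschitz in $\beta$, locally uniformly in $t$. We call its solutions **trajectories**. At this stage they are known to exist only locally in time.

**Lemma 1.** The function $y$ is continuous, and along trajectories
$$\dot y=U,\qquad\dot U=-Q,\qquad\dot H=U^3-2PU\tag{5}$$
in the integrated sense.

*Proof.* Let $\eta_h\ge0$ be a mollifier supported in $[-h,h]$, and let $B_h=\eta_h*B$, with convolution in $x$. The inverse of $B_h(t,\cdot)$ is jointly continuous and differs from $y$ by at most $h$. So $y$ is continuous. Testing the equation for $\sigma$ gives
$$\partial_tB_h+u_h\,\partial_xB_h=\eta_h*G,\qquad u_h=\frac{\eta_h*(u\sigma)}{\eta_h*\sigma}.$$
Here $u_h\to u$ and $\eta_h*G\to G$ locally uniformly.

Given $(t_0,\beta_0)$, solve $\dot x_h=u_h(t,x_h)$ with $B_h(t_0,x_h(t_0))=\beta_0$, on a short interval independent of $h$. Then $\beta_h=B_h(t,x_h)$ satisfies $\dot\beta_h=(\eta_h*G)(t,x_h)$ and $|y(t,\beta_h)-x_h|\le h$. By Arzelà–Ascoli, a subsequence converges to a trajectory along which $\dot y=U$. Trajectories are unique, so this holds along all of them. The equation for $H=\beta-y$ follows.

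Next apply the identity in (4) to the curves $y(t)+h$ and $y(t)$:
$$\frac d{dt}\,\frac1h\int_y^{y+h}u\,dx=-\frac{(u(t,y+h)-u(t,y))^2}{2h}-\frac{P(t,y+h)-P(t,y)}h .$$
The first term on the right is bounded in modulus by $\frac12\big|\int_y^{y+h}u_x^2\big|$, so it tends to zero boundedly. Letting $h\to0\pm$ gives $\dot U=-P_x(t,y\pm)$ for both signs. Hence the two one-sided derivatives agree for a.e. $t$, and then they equal $Q$. ∎

Label trajectories by their value $\xi$ at a time $t_0$. This gives bi-Lipschitz coordinates $(t,\xi)$ near any point, which we call a **flow box**. In a flow box put
$$q=y_\xi,\qquad w=U_\xi,\qquad v=H_\xi-U^2q .$$
The definition of $P^\pm$ gives
$$P_\xi=qQ,\qquad Q_\xi=(P-U^2)q-\tfrac12v .$$
Differentiating the integrated form of (5), we obtain for a.e. $\xi$
$$q_t=w,\qquad w_t=\tfrac12v+(U^2-P)q,\qquad v_t=2(U^2-P)w .\tag{6}$$

## 3. Eigenfunctions and their zeros

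Let $z\ne0$ be real. Throughout, $c=1/(2z)$. In a flow box consider the following system for $\Phi=(f,g)^{T}$:
$$\Phi_\xi=\mathcal A\Phi,\quad\Phi_t=\mathcal B\Phi,\qquad
\mathcal A=\begin{pmatrix}zw&q\\a&-zw\end{pmatrix},\quad
\mathcal B=\begin{pmatrix}0&-c\\b&0\end{pmatrix},\tag{7}$$
where
$$a=(\tfrac14-zU)q-z^2v,\qquad b=-\tfrac c4+\tfrac U2+z(P-U^2).$$
The first equation holds along lines $t=\text{const}$ and the second along trajectories. Neither depends on the labelling.

**Lemma 2.** For any prescribed value at one point, (7) has a unique continuous solution on the whole strip $I\times\mathbb R$ of points $(t,\beta)$. Its first component is a continuous function $f(t,x)$ of $t$ and $x=y$. For each $t$, $f(t,\cdot)$ lies in $H^1_{\rm loc}$ and solves (3) weakly.

*Proof.* The matrix $\mathcal A_t-\mathcal B_\xi+[\mathcal A,\mathcal B]$ is traceless. Its $(1,2)$, $(1,1)$ and $(2,1)$ entries are
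$$q_t-w,\qquad zw_t+qb+ca,\qquad a_t-b_\xi-2zwb .$$
All three vanish by (5), (6) and $P_\xi=qQ$.

In a flow box, solve the first equation of (7) at one time, and then the second along trajectories. The result is Lipschitz. The defect $\Phi_\xi-\mathcal A\Phi$ solves the second equation with zero initial value, so it vanishes. Thus the solutions in each flow box form a two-dimensional space, and each is determined by its value at any one point. The strip is simply connected, so local solutions continue to global ones.

Where $y(t,\cdot)$ is constant we have $q=w=0$, so $f$ is constant there. The map $(t,\beta)\mapsto(t,y)$ is continuous, proper and onto. Hence $f$ is a continuous function of $(t,x)$.

For fixed $t$, $g$ is a locally bounded function of $x$, defined off a countable set. The first row of (7) gives $f_x=zu_xf+g$. For compactly supported $\psi\in H^1$, the second row gives
$$0=\int\psi'g\,dx+\int\psi\big[(\tfrac14-zu)f-zu_xg\big]dx-z^2\int\psi f\,(u_x^2dx+d\upsilon).$$
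Substituting $g=f_x-zu_xf$ yields $\mathfrak q_z(f,\psi)=0$, where
$$\mathfrak q_z(\varphi,\psi)=\int(\varphi'\psi'+\tfrac14\varphi\psi)\,dx-z\langle m,\varphi\psi\rangle-z^2\int\varphi\psi\,d\upsilon,\qquad\langle m,\varphi\rangle=\int(u\varphi+u_x\varphi')\,dx .$$
This is the weak form of (3). ∎

**Lemma 3.** Let $\Phi\not\equiv0$. The zeros of $f(t,\cdot)$ are isolated. Through every zero passes a $C^1$ curve of zeros $x=\Gamma(t)$ with
$$\Gamma'=u(t,\Gamma)+c .$$
This curve continues in both time directions within $I$ as long as it stays bounded.

*Proof.* Suppose $f(t_0,x_0)=0$. On the fibre $\{\beta:y(t_0,\beta)=x_0\}$ we have $f=0$ and $dy=dU=0$. So $g$ is a nonzero constant there. By properness, $e^{-zU}g$ tends to a limit $\kappa\ne0$ as $(t,y)\to(t_0,x_0)$.

Put $F=e^{-zu}f$. By (5) and (7),
$$dF=e^{-zU}g\,dy\quad\text{at fixed }t,\qquad\dot F=e^{-zU}(zQf-cg)\quad\text{along trajectories}.$$
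So $F(t,\cdot)$ is strictly monotone near $x_0$ for $t$ near $t_0$, and the zero set is locally a continuous graph $x=\Gamma(t)$.

To reach a nearby point $(t,x)$, follow a trajectory from the fibre until time $t$, and then move at fixed time. This gives
$$F(t,x)=\kappa\big[x-x_0-(u(t_0,x_0)+c)(t-t_0)\big]+o(|t-t_0|+|x-x_0|).$$
Hence $\Gamma'(t_0)=u(t_0,x_0)+c$. The same argument applies at every zero, so $\Gamma$ is $C^1$. The continuation statement holds because the zero set is closed and $u$ is locally bounded. ∎

## 4. The local spectral gap

Write $\mathfrak q_z[\varphi]=\mathfrak q_z(\varphi,\varphi)$ and $\|\varphi\|^2=\int(\varphi'^2+\frac14\varphi^2)$.

**Lemma 4.** Let $(u,\mu)$ be a state.

(a) If $N\le M$ on a bounded interval $J$ and $|c|\ge5M/2$, then $\mathfrak q_z[\varphi]>0$ for all nonzero $\varphi\in H^1_0(J)$.

(b) Let $\int e^{-|x|}d\mu<\infty$, $\varepsilon>0$ and $L\ge1$. Suppose that for every $x$ and for both values $c=\pm\varepsilon(L+|x|)$, equation (3) has a solution without zeros on $[x-2,x+2]$. Then
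$$N(x)\le C_1\varepsilon(L+|x|)\quad\text{for all }x,$$
where $C_1\ge1$ is absolute.

*Proof.* (a) By (2) and Fubini,
$$\int\varphi^2d\mu\le\int(\varphi^2+\varphi'^2)N^2dx\le4M^2\|\varphi\|^2 .$$
By Cauchy–Schwarz, $|\langle m,\varphi^2\rangle|\le2\|\varphi\|(\int\varphi^2d\mu)^{1/2}\le4M\|\varphi\|^2$. Since $|z|M\le\frac15$, we get $\mathfrak q_z[\varphi]\ge(1-\frac45-\frac4{25})\|\varphi\|^2>0$.

(b) Fix $x$ and let $\varphi\in H^1_0(x-2,x+2)$. If $f$ is a solution without zeros on $[x-2,x+2]$, then Picone's identity gives
$$\mathfrak q_z[\varphi]=\mathfrak q_z[\varphi]-\mathfrak q_z(f,\varphi^2/f)=\int(\varphi'-\varphi f'/f)^2\ge0 .$$
Using both signs of $z$, we obtain
$$|z|\,|\langle m,\varphi^2\rangle|+z^2\int\varphi^2d\upsilon\le\|\varphi\|^2 .$$
By polarization, $|z\langle m,\varphi\psi\rangle|\le\|\varphi\|\|\psi\|$. Take for $\psi$ the trapezoid function equal to $1$ on $[x-1,x+1]$ and vanishing at $x\pm2$. Then $\|\psi\|\le2$, so
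$$\upsilon([x-1,x+1])\le16c^2,\qquad|\langle m,\varphi\rangle|\le4|c|\,\|\varphi\|\quad\text{for }\varphi\in H^1_0(x-1,x+1).\tag{8}$$

It remains to recover $u$ from $m$. Fix $x_0$ and put $\theta=e^{-|x-x_0|}$ and $S=\int(u^2+u_x^2)\theta<\infty$. Then
$$\langle m,u\theta\rangle\ge S-\int|uu_x|\theta\ge S/2 .$$
Let $\chi_k(x)=(1-|x-k|)_+$ for $k\in\mathbb Z$, and let $S_k$ be the part of $S$ coming from $(k-1,k+1)$. Then $\sum\chi_k=1$, $\sum S_k=2S$, and $\|\chi_ku\theta\|\le C(\theta(k)S_k)^{1/2}$. By (8) and Cauchy–Schwarz,
$$S\le C\varepsilon\sum_k(L+|k|)(\theta(k)S_k)^{1/2}\le C\varepsilon(L+|x_0|)S^{1/2}.$$
Together with the bound on $\upsilon$ in (8), this proves (b). ∎

## 5. Two a priori estimates

### 5.1. Every solution grows at most linearly

**Proposition 5.** Suppose some trajectory exists on $[t_0-3T,t_0+3T]\subset I$. Then there is $K'<\infty$, depending on the solution, on $t_0$ and on $T$, such that
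$$N(t,x)\le K'+8C_1|x|/T\qquad\text{for }|t-t_0|\le T,\ x\in\mathbb R .$$

*Proof.* Take $t_0=0$, and let $y_*(t)$ be the position of the given trajectory. Let $K$ bound $|y_*(t)|$ and $|W(t,0)|$ for $|t|\le3T$.

By (4), $\frac d{dt}W\le\Gamma'^2/4$ along any $C^1$ curve. Apply this to the segments from $(t-T,0)$ to $(t,x)$ and from $(t,x)$ to $(t+T,0)$. We obtain
$$|W(t,x)|\le K+\frac{x^2}{4T}\qquad(|t|\le2T).\tag{9}$$

Along the trajectory, (7) gives
$$\ddot f=\Big(\frac{c^2}4-\frac{cU}2-\frac{P-U^2}2\Big)f .$$
Choose $c_*>0$ so large that, for $|c|\ge c_*$, the coefficient is nonnegative on $[-3T,3T]$ and
$$|c|T>2K,\qquad\frac{2K}{c^2T}\le\frac1{10}.$$
For such $c$, take the solution of (7) with $\Phi=(1,0)^T$ at the point of the trajectory at time $0$. Then $f(t,y_*(t))\ge1$ for $|t|\le3T$.

*Claim: $f(t_1,x_1)\ne0$ whenever $|t_1|\le T$ and $|x_1|\le|c|T/8$.*

Otherwise let $\Gamma$ be the curve of zeros through $(t_1,x_1)$. By (4) and Lemma 3,
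$$\frac d{dt}W(t,\Gamma)\le cu=c\,\Gamma'-c^2 .$$
Put $X=\Gamma/(cT)$. Integrating and using (9), we get, for $-2T\le s<t\le2T$ in the domain of $\Gamma$,
$$X(t)-X(s)\ge\frac{t-s}T-\frac{X(t)^2+X(s)^2}4-\frac1{10}.$$
Since $|X(t_1)|\le\frac18$, it follows that
$$X(t)+\tfrac14X(t)^2\ge\frac{t-t_1}T-\frac14\qquad(t_1\le t\le t_1+T),$$
$$-X(s)+\tfrac14X(s)^2\ge\frac{t_1-s}T-\frac14\qquad(t_1-T\le s\le t_1).$$

The first inequality excludes $X(t)=-1$. If $X$ stayed in $(-1,\frac12)$, the curve would continue to time $t_1+T$, where the inequality would give $\frac9{16}\ge\frac34$. So $X$ reaches $\frac12$ in forward time. In the same way, it reaches $-\frac12$ in backward time.

Thus $\Gamma$ takes both values $\pm cT/2$, and so it crosses $y_*$. This contradicts $f(t,y_*(t))\ge1$ and proves the claim.

Now apply Lemma 4(b) with $\varepsilon=8/T$ and $L=2+c_*T/8$. ∎

Short trajectories exist near every time. Proposition 5 therefore gives the following.

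**Corollary 6.** Every solution on an open interval satisfies $N(t,x)\le K(1+|x|)$, with $K$ locally bounded in $t$. Consequently $P$ is continuous, all trajectories exist on the whole of $I$, and the coordinates $(t,\xi)$ are global.

### 5.2. Propagation of the initial bound

**Proposition 7.** Let $0\in I$, and suppose $N(0,x)\le\varepsilon(L+|x|)$ with $L\ge8$. Put $\delta_0=1/(80C_1)$. Then
$$N(t,x)\le5C_1\varepsilon(L+|x|)\qquad\text{for }t\in I,\ |t|\le\delta_0/\varepsilon .$$

*Proof.* By symmetry we may take $t\ge0$. Put
$$\alpha(t)=\sup_x\frac{|u(t,x)|}{L+|x|},$$
which is locally bounded by Corollary 6. Suppose first that $t\le\delta_0/\varepsilon$ and $\int_0^t\alpha\le\frac18$.

Fix $x_0$ and put $R=L+|x_0|$, $J=(x_0-R,x_0+R)$ and $c=\pm5\varepsilon R$. On $J$ we have $N(0,\cdot)\le2\varepsilon R$. Take $\Phi\not\equiv0$ with $f(0,x_0-R)=0$.

Then $f(0,\cdot)$ has no zero $x_1\in J$. Indeed, $\varphi=f(0,\cdot)1_{[x_0-R,x_1]}$ would be a nonzero element of $H^1_0(J)$ with $\mathfrak q_z[\varphi]=0$, contrary to Lemma 4(a).

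Suppose $f(t,\cdot)$ has a zero in $[x_0-2,x_0+2]$, and follow it backward in time. While the curve remains in $J$, its displacement is at most
$$2R\int_0^t\alpha+5\varepsilon Rt\le R/2 .$$
Since $2\le R/4$, it reaches time $0$ inside $J$. This is impossible.

Lemma 4(b) now gives $N(t,x)\le5C_1\varepsilon(L+|x|)$. In particular $\alpha\le5C_1\varepsilon$ on $[0,t]$, so $\int_0^t\alpha\le\frac1{16}$. By continuity of this integral, the assumption $\int_0^t\alpha\le\frac18$ holds for all $t\in I\cap[0,\delta_0/\varepsilon]$. ∎

## 6. Uniqueness

Let $(u,\mu)$ and $(\tilde u,\tilde\mu)$ be solutions on an open interval $I$ that agree at $t=0$. Use $t_*=0$ and the same $\chi$ for both, and label trajectories by $\xi=\beta(0)$. Then $(y,U,H)$ and $(\tilde y,\tilde U,\tilde H)$ agree at $t=0$. Write $\delta y=y-\tilde y$, and similarly for other quantities.

Fix $[0,T]\subset I$. Implicit constants may depend on $T$ and on the constants in Corollary 6. Put $R(\xi)=1+|y(0,\xi)|$. For both solutions,
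$$1+|y|\asymp R,\qquad|U|\lesssim R,\qquad P^\pm\lesssim\int e^{-|x-y|/2}d\mu(t,x)\lesssim R^2 .\tag{10}$$
Define
$$D=|\delta y|+\frac{|\delta U|}R+\frac{|\delta H|}{R^2},\qquad\rho(t)=\sup_\xi e^{-|y|/2}D .$$
By (5) and (10), $D+|D_t|\lesssim R$. So $\rho$ is bounded.

**Lemma 8.** We have $|\delta P^\pm|\lesssim R^2\rho\,e^{|y|/2}$.

*Proof.* Fix $(t,\xi)$, and put $R=R(\xi)$ and $\kappa=\rho e^{|y(\xi)|/2}$. We treat $P^-$; the other case is symmetric. The cases $\kappa=0$ and $\kappa\ge1$ are immediate, so assume $0<\kappa<1$.

Then $\ell_0:=2\log(1/\rho)>|y(\xi)|$. Choose $\xi_0<\xi$ with $y(\xi_0)=-\ell_0$. On $[\xi_0,\xi]$ we have $|y|\le\ell_0$, and hence $|\delta y|\le1$.

For $\eta\le\xi$ put $r(\eta)=y(\xi)-y(\eta)$ and $E=e^{-r}$, and define $\tilde r,\tilde E$ in the same way. Then
$$4P^-=\int_{-\infty}^\xi(U^2dE+E\,dH).$$

For $\eta\le\xi_0$ we have $r\ge\ell_0-|y(\xi)|$ and $\tilde r\ge\ell_0-|y(\xi)|-2$. So $E\le\kappa e^{-r/2}$ and $\tilde E\lesssim\kappa e^{-\tilde r/2}$ there. By (10), this range contributes $O(\kappa R^2)$ for each solution.

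On $[\xi_0,\xi]$, integration by parts shows that the difference of the two integrals equals
$$\int(U^2-\tilde U^2-\delta H)\,dE+\int\delta E\,\big(d\tilde H-d(\tilde U^2)\big)+\Big[\tilde U^2\delta E+E\,\delta H\Big]_{\xi_0}^{\xi}.\tag{11}$$
On this interval, $|r-\tilde r|\le2$, $D(\eta)\le\kappa e^{r/2}$ and $R(\eta)\lesssim R(1+r)$. Therefore
$$|U^2-\tilde U^2|+|\delta H|\lesssim\kappa R^2(1+r)^2e^{r/2},\qquad|\delta E|\lesssim\kappa e^{-r/2}\asymp\kappa e^{-\tilde r/2}.$$
The first term of (11) is $\lesssim\kappa R^2\int_0^\infty(1+r)^2e^{-r/2}dr$. The second is $O(\kappa R^2)$ by (10) and $|d(\tilde U^2)|\le d\tilde H$. The boundary terms are $\lesssim\kappa R^2\sup_{r\ge0}(1+r)^2e^{-r/2}$. ∎

By (5) and Lemma 8, $|D_t|\lesssim R\rho e^{|y|/2}$. Recall also that $|y_t|+D+|D_t|\lesssim R$. Hence, for every $\ell\ge1$,
$$\big|\partial_t(e^{-|y|/2}D)\big|\lesssim\min\big(R\rho,\ R^2e^{-|y|/2}\big)\lesssim\ell\rho+e^{-\ell/4}.$$
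The last step uses the first bound when $|y|\le\ell$ and the second when $|y|>\ell$.

Gronwall's inequality gives $\rho(t)\le Kt\,e^{K\ell t-\ell/4}$, with $K$ independent of $\ell$. Letting $\ell\to\infty$ shows that $\rho=0$ for $t<1/(4K)$. Repeating the argument with the same $K$ covers $[0,T]$.

The triple $(y,U,H)$ determines $(u,\mu)$, and negative times follow by symmetry. So the two solutions coincide on $I$.

## 7. Proofs of Theorems 1 and 2

**Compactness.** Let $(u_n,\mu_n)$ be solutions on $[-T,T]$ with $N_n\le K(1+|x|)$. Then $u_n$ is bounded in $L^\infty_tH^1_{\rm loc}$ and $\partial_tu_n$ is bounded in $L^\infty_tL^2_{\rm loc}$. For each $\varphi\in C_c^\infty$, the functions $t\mapsto\int\varphi\,d\mu_n(t)$ are uniformly Lipschitz. So a subsequence converges locally, uniformly in $t$, to some $(u,\mu)$.

The conditions $\upsilon\ge0$ and $N\le K(1+|x|)$ persist by lower semicontinuity. The exponential decay of the kernel gives $P_n\to P$ pointwise and locally boundedly. Thus every term in (1) passes to the limit, and $(u,\mu)$ is a solution.

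**Theorem 1(a), lower bound.** Let $\varepsilon>\gamma$, and choose $L\ge8$ with $N_0\le\varepsilon(L+|x|)$. Take smooth compactly supported cutoffs $\zeta_n$ with $0\le\zeta_n\le1$, $|\zeta_n'|\le1$, and $\zeta_n=1$ on $[-n,n]$.

The states given by $u_0^n=\zeta_nu_0$ and $\upsilon_0^n=\zeta_n\upsilon_0$ have compact support and local size at most $2N_0$. They have global solutions, by the known result in §1.4. Proposition 7 bounds these solutions uniformly for $|t|\le\delta_0/(2\varepsilon)$. Compactness gives a solution on this interval with initial value $(u_0,\mu_0)$. Hence $T_*\ge\delta_0/(2\gamma)$. By Section 6, the solutions on smaller intervals fit together to give one on $(-T_*,T_*)$.

**Theorem 1(a), upper bound.** If $0<3T<T_*$, then by Corollary 6 trajectories exist on $[-3T,3T]$. Proposition 5 gives $\gamma\le8C_1/T$. Hence $T_*\le24C_1/\gamma$.

**Theorem 1(b).** Open intervals were treated in Section 6. If $\gamma<\infty$, any solution on $[0,T)$ can be extended to small negative times by the solution just constructed. The extension is a solution because it is continuous at $t=0$, so Section 6 applies.

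**Theorem 1(c).** By (6), $qv-w^2$ is constant in time. If $\upsilon_0=0$, it vanishes at $t=0$.

Fix a label $\xi$ outside a null set. At a time when $q=0$, we have $w=0$ and $v=\beta_\xi>0$, so $w_t=v/2>0$. Thus the zeros of $q(\cdot,\xi)$ are isolated. By Fubini, for a.e. $t$ we have $q>0$ a.e. For such $t$, $v=w^2/q=u_x(t,y)^2q$. Pushing forward by $y$ gives $\upsilon(t)=0$.

**Theorem 2(a).** The first statement is Proposition 7 together with the construction above. If $N_0\le M$, take $\varepsilon=M/L$ and let $L\to\infty$ to get the upper bound. The lower bound follows by starting from time $t$.

**Theorem 2(b).** For each $\varepsilon>0$, the common majorant is at most $\varepsilon(L+|x|)$ for some $L$. So part (a) and compactness apply on every bounded time interval. Uniqueness identifies every subsequential limit.

**Theorem 2(c).** We use the classical fact that data in $H^\infty(\mathbb R)$ with integrable $m_0\ge0$ have global smooth solutions with $m\ge0$, and hence $|u_x|\le u$ [5, 6].

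Under our assumptions, $u_0=\frac12e^{-|x|}*m_0$. Put $u_0^n=\frac12e^{-|x|}*(\zeta_nm_0)$. Then $|\partial_xu_0^n|\le u_0^n\le u_0$, and $u_0^n\to u_0$ in $C^\infty_{\rm loc}$. By (a) and (b), $u_n\to u$ and $|\partial_xu_n|\le u_n\le K(1+|x|)$ on bounded time intervals. So characteristics ending in a fixed compact set stay in a fixed compact set.

Since $u_{xx}=u-m$, for a smooth solution the expression
$$\big(\partial_t+u\partial_x+(k+2)u_x\big)\partial_x^km$$
is a polynomial in $u$, $u_x$ and the $\partial_x^jm$ with $j<k$. Induction on $k$ and Gronwall's inequality bound all $x$-derivatives of $u_n$ locally, uniformly in $n$. Hence $u$ is smooth in $x$, $\upsilon\equiv0$, and the equation holds classically. ∎

**Application to random data.** Suppose a random initial state is stationary in $x$ and $\mathbb E\,N_0(0)<\infty$. By Borel–Cantelli, $\gamma=0$ almost surely, so there is a unique global solution.

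The moment condition is sharp. Consider $u_0=\sum_jp_je^{-|x-j|}$ and $\upsilon_0=0$, with i.i.d. amplitudes satisfying $\mathbb E\log^+|p_0|<\infty$. Here $|p_j|\le CN_0(j)$. If $\mathbb E|p_0|=\infty$, then $\gamma=\infty$ almost surely, and no solution exists on any open interval around $0$.

## 8. Proof of Theorem 3

**(a)** We first show that the map $u_0\mapsto u\in C_b([-T,T]\times\mathbb R)$ is uniformly continuous on $\|\cdot\|_{\rm ul}$-bounded sets.

If not, there are two bounded sequences of data whose difference tends to zero, while the solutions differ by a fixed amount at points $(t_n,x_n)$. Translate so that $x_n=0$. Along a subsequence, both sequences of initial states converge locally to the same state. This contradicts Theorem 2(b).

The flow commutes with translations. So, for every $\eta>0$, sufficiently good almost periods of $u_0$ are $\eta$-almost periods of $u(t,\cdot)$. Boundedness follows from Theorem 2(a).

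In the quasi-periodic case, let $\mathcal U(t,\vartheta)$ be the value at $(t,0)$ of the solution with datum $\mathcal U_0(\vartheta+\omega x)$. This function has the stated properties by Theorem 2(a) and (b).

**(b)** As in [18], we glue periodic data and apply Baire's theorem. The scaling symmetry replaces the Birkhoff coordinates used there.

Put $\lambda_k=1+1/k$. Let $O_n$ be the set of $u_0\in\mathcal L$ for which there exist $k\ge n$ and $h\in\mathbb R$ with
$$\|u_0(\cdot+h)-u_0\|_{C^1}<\frac1n,\qquad\sup_{|t|\le k^2,\ |x|\le k}|u(t,x+h)-\lambda_ku(\lambda_kt,x)|<\frac1n .\tag{12}$$
This set is open by the continuity just proved.

To see that it is dense, let $\phi$ be smooth with integer period $p$. For $h\in p\mathbb N$, put
$$u_0(x)=\Big(1+\frac1k\sin^2\frac{\pi x}{2h}\Big)\phi(x).$$
For large $k$, uniformly in $h$, this function is close to $\phi$ in $\mathcal L$ and satisfies the first condition in (12). Fix such a $k$ and let $h\to\infty$. Then $u_0\to\phi$ and $u_0(\cdot+h)\to\lambda_k\phi$ locally. Theorem 2(b) and scaling give the second condition for large $h$.

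Let $O_0$ be the set of $u_0\in\mathcal L$ with $u_0m_0'+2u_0'm_0\not\equiv0$. It is the complement of the zero set of a nonzero continuous quadratic map, so it is open and dense. By Baire's theorem, $\bigcap_{n\ge0}O_n$ is a dense $G_\delta$ set.

Take $u_0$ in this set, with parameters $k_n,h_n$ in (12). Suppose $t\mapsto u(t,\cdot)$ is almost periodic in $C_b(\mathbb R)$. Its range is then a relatively compact set of almost periodic functions, so $u$ is almost periodic on $\mathbb R^2$.

By Bochner's criterion, a subsequence of $u(\cdot,\cdot+h_n)$ converges uniformly on $\mathbb R^2$. The first condition in (12) identifies the limit as $u$. The second condition then gives, along this subsequence,
$$\sup_{|t|\le k_n^2,\ |x|\le k_n}|u(t,x)-u(t+t/k_n,x)|\to0 .$$

Fix $s\in\mathbb R$, and put $t=k_ns+\tau$ with $|\tau|\le\sqrt{k_n}$. Then $t/k_n\to s$ uniformly in $\tau$. Since $u$ is uniformly continuous, $u(t+s,x)-u(t,x)$ tends to zero uniformly on a sequence of squares whose sides tend to infinity. An almost periodic function with this property vanishes identically.

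So $u$ is independent of $t$, which contradicts $u_0\in O_0$. ∎
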